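\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\closure}{\overline}
\newcommand{\integer}{\mathbb Z}
\newcommand{\field}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\emph{Step \textnormal{#1.} #2} \ignorespaces}
\newcommand{\seeref}[1]{\textnormal{(see~\ref{#1})}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
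\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Lattices in compactly generated solvable groups]
{Cocompactness of lattices in \\ compactly generated solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compactly generated, solvable, locally compact group, and let $H$ be a closed subgroup, such that $G/H$ has a finite invariant measure. We prove that $G/H$ is compact. This was shown by Mostow for Lie groups, and by Bader, Caprace, Gelander and Mozes for nilpotent-by-nilpotent groups. More generally, among compactly generated groups, the property that finite covolume implies cocompactness is preserved by extensions with solvable kernel.

The theorem does not extend to amenable groups. We construct a finitely generated, elementary amenable group that is a non-cocompact lattice in a compactly generated, amenable, locally compact group.
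\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $H$ be a closed subgroup of a solvable Lie group~$G$. In 1962, G.~D.~Mostow showed that $G/H$ is compact whenever it has a finite invariant measure \seeref{mostow}. We prove that the same is true in every compactly generated, solvable, locally compact group \seeref{solv-cor}, and that ``solvable'' cannot be weakened to ``amenable'' \seeref{amen-thm}.

\begin{defn}[{\cite{BCGM}}]
A subgroup~$H$ of a locally compact group~$G$ is \emph{cofinite} if it is closed and $G/H$ has a $G$-invariant Radon probability measure. A \emph{lattice} is a discrete, cofinite subgroup. The group~$G$ has \emph{property}~(M) if all of its cofinite subgroups are cocompact.
\end{defn}

\begin{thm}[{Mostow \cite{Mostow}; see also \cite{BQ,BCGM}}] \label{mostow}
Every amenable Lie group with finitely many connected components has property\/~\textnormal{(M)}. \qed
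\end{thm}

Y.~Benoist and J.-F.~Quint \cite{BQ} proved an analogue for $S$-adic Lie groups, and U.~Bader, P.-E.~Caprace, T.~Gelander and S.~Mozes \cite{BCGM} proved one for amenable linear locally compact groups. The latter authors also found that solvability alone is not enough.

\begin{eg}[{\cite{BCGM}}] \label{bcgm-eg}
Let $r_1<r_2<\cdots$ be primes with $\sum 1/r_i<\infty$, and let
$$A=\bigoplus\nolimits_i \field_{r_i},\qquad K=\prod\nolimits_i \field_{r_i}^\times,\qquad G=A\rtimes K,$$
where $A$ is discrete. The metabelian group~$G$ acts by affine maps on $\prod_i\field_{r_i}$. The orbit of $(1,1,\ldots)$ consists of the sequences with finitely many zeros. It has full measure, and contains infinitely many $K$-orbits. The stabilizer of $(1,1,\ldots)$ meets~$K$ trivially, so it is a non-cocompact lattice.
\end{eg}

The group in this example is not compactly generated, and the following result shows that this is no accident.

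\begin{thm}[{\cite{BCGM}}] \label{bcgm-thm}
Every compactly generated, nilpotent-by-nilpotent, locally compact group has property\/~\textnormal{(M)}. \qed
\end{thm}

This left open whether all compactly generated solvable groups have property~(M), even in derived length three, and whether all compactly generated amenable groups do. To my knowledge, neither question has been answered since. We answer both.

\begin{mainthm}[{see \S\ref{main-sect}}] \label{main-thm}
Let $N$ be a closed, solvable, normal subgroup of a compactly generated, locally compact group~$G$. If $G/N$ has property\/~\textnormal{(M)}, then so does~$G$.
\end{mainthm}

Compact groups and discrete groups obviously have property~(M), so we obtain the following.

\begin{cor} \label{solv-cor}
Every compactly generated, solvable, locally compact group has property\/~\textnormal{(M)}. The same is true with ``solvable-by-compact'' or ``solvable-by-discrete'' in place of ``solvable.'' \qed
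\end{cor}

\begin{cor}
Let\/ $\Gamma$ be a lattice in a solvable, locally compact group~$G$. Then\/ $\Gamma$ is finitely generated if and only if $G$ is compactly generated, and in that case\/ $\Gamma$ is cocompact.
\end{cor}

\begin{proof}
The subgroup generated by~$\Gamma$ and a compact neighborhood of the identity is open and cofinite, so it has finite index. Thus $G$ is compactly generated if $\Gamma$ is finitely generated. The rest follows from Cor.~\ref{solv-cor} and Lem.~\ref{standard}(3).
\end{proof}

For amenable groups the answer is negative, even if the lattice is required to be finitely generated.

\begin{thm}[{see \S\ref{amen-sect}}] \label{amen-thm}
There is a compactly generated, amenable, totally disconnected, locally compact group~$G$ with a lattice\/~$\Gamma$, such that
\begin{itemize}
\item $G/\Gamma$ is not compact;
\item $\Gamma$ is finitely generated; and
\item $\Gamma$ has a locally finite, normal subgroup with quotient\/~$\integer$.
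\end{itemize}
\end{thm}

One step of our proof parallels an argument in D.~Witte's work on the superrigidity of solvable $S$-arithmetic groups \cite[\S3]{Witte}. To extend a homomorphism defined on a lattice, he first restricts it to the subgroup cut out by a compact open subgroup of the totally disconnected factor. He fills out the graph of this restriction to a connected ``hull.'' The subgroup is commensurated by the lattice, and this is used to make the hull invariant under the entire lattice.

In our setting, the part of a cofinite subgroup that lies over a compact open subgroup is the graph of a crossed homomorphism. It has no connected hull, but it acquires a compact one when the target is completed. Commensuration and a uniqueness statement then carry information from the compact open subgroup to the whole group. The conclusion is that only finitely many primes are relevant \seeref{few-primes}. After that, a theorem on finite groups \seeref{gap} shows that an orbit of almost full measure must be the whole space.

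\begin{rem}
The classification of finite simple groups is used once, through the Schreier Conjecture, in the last step of the proof of Thm.~\ref{gap}. It is not needed when $G$ is solvable, or for Thm.~\ref{amen-thm}.
\end{rem}

\section{A special case that shows the method} \label{special-sect}

We begin with groups that resemble Ex.~\ref{bcgm-eg}, in that they have a discrete, abelian, normal torsion subgroup. This case is also one of the two halves of the general proof.

\begin{defn}
Let $d\ge2$. A finite group is \emph{$d$-bounded} if each of its composition factors has order at most~$d$. A profinite group is \emph{$d$-bounded} if all of its finite continuous quotients are.
\end{defn}

This property passes to closed subgroups, quotients and extensions. No prime greater than~$d$ divides the order of a $d$-bounded finite group. Modulo a compact normal subgroup, every compactly generated, totally disconnected, locally compact group has a compact open subgroup that is $d$-bounded for some~$d$ \seeref{cayley-abels}.

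\begin{notn}
When $H$ is cofinite in~$G$, we write $Y=G/H$, let $y_0\in Y$ be the base point, and let $\mu$ be the invariant probability measure on~$Y$. Nonempty open subsets of~$Y$ have positive measure.
\end{notn}

\begin{prop} \label{few-primes}
Suppose
\begin{itemize}
\item $G$ is a compactly generated, totally disconnected, locally compact group, with a $d$-bounded compact open subgroup~$K$;
\item $A$ is a discrete, abelian, normal torsion subgroup of~$G$, with no element of prime order $\le d$; and
\item $H$ is a cofinite subgroup, such that $AH$ is dense in~$G$.
\end{itemize}
Then only finitely many primes are orders of elements of $A/(A\cap H)$.
\end{prop}

In particular, if the primary components of~$A$ are finite, then $H$ has finite index in~$G$.

\begin{proof}
The subgroup $A\cap H$ is normalized by the dense subgroup~$AH$, hence by~$G$. Passing to the quotient, we assume $A\cap H$ is trivial. Comparing orders shows that the finite group $A\cap K$ is also trivial.

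Write $A$ additively, and denote conjugation by $g\cdot a$. The group $AK=A\rtimes K$ acts on~$A$ by the affine maps
$$(ak)*x=a+k\cdot x.$$
If $U$ is an open subgroup of~$K$, then every $U$-orbit in~$A$ is finite, and $A$ is uniquely divisible by its cardinality. Averaging over orbits therefore defines a projection $e_U$ of~$A$ onto the subgroup~$A^U$ of fixed elements. Its kernel is the subgroup $[A,U]$ generated by the elements $u\cdot a-a$.

\step{1}{$A^U$ is finite, for every open subgroup~$U$ of~$K$.}
The group~$A$ is the directed union of its finite $K$-invariant subgroups. Let $B$ be one of them. The compact group $H\cap BK$ projects injectively to~$K$, so it is $d$-bounded. By averaging one of its orbits, we find a point $x_B\in B$ that it fixes under the action~$*$. Thus there is a $BK$-equivariant map
$$\theta\colon BKy_0\to B,\qquad gy_0\mapsto g*x_B.$$
The fibers of~$\theta$ are permuted transitively by~$B$, so each has measure at most $1/|B|$. The set $\theta(Uy_0)=U\cdot x_B$ lies in a single fiber of $e_U|_B$, so it has at most $|B|/|B^U|$ elements. Hence $|B^U|\le 1/\mu(Uy_0)$, and this bound is independent of~$B$.

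\step{2}{Construction of the hull.}
Let $X$ be the completion of~$A$ with respect to the subgroups $[A,U]$. That is,
$$X=\varprojlim A/[A,U]=\varprojlim A^U,$$
where the maps in the second system are the projections~$e_U$. By Step~1, $X$ is compact. Each element of~$A$ is fixed by some~$U$, so $A$ embeds in~$X$. For $g\in G$, the subgroup $g\cdot[A,U]$ contains $[A,K\cap gUg^{-1}]$, so the conjugation action of~$G$ extends to an action on~$X$ by continuous automorphisms.

The limit may be taken over the open normal subgroups~$U'$ of~$K$, which shows that $K$ acts continuously on~$X$. If $x\in X$ is fixed by~$U$, and $U'\subset U$, then the component of~$x$ in~$A^{U'}$ is fixed by~$U$, so it equals the component in~$A^U$. Therefore
\begin{equation} \label{fixed}
X^U=A^U.
\end{equation}

The action~$*$ of~$AK$ extends to~$X$. The fixed sets of the groups $H\cap BK$ form a filtered family of nonempty, closed subsets of~$X$. By compactness, some $x_0\in X$ is fixed by all of $H\cap AK$. In other words, $H\cap AK$ is contained in the graph of the continuous crossed homomorphism
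$$K\to X,\qquad k\mapsto x_0-k\cdot x_0.$$
This graph, a compact subgroup of $X\rtimes K$, is the hull.

\step{3}{Passage from~$K$ to the whole group.}
Let $\Lambda=AH=A\rtimes H$, and define an affine action of~$\Lambda$ on~$X$ by
$$(ah)\star x=a+x_0+h\cdot(x-x_0).$$
On~$A$ and on $H\cap AK$, this agrees with~$*$. So the two actions agree on $\Lambda\cap AK$. In particular, $k\star x=k\cdot x$ for $k\in K\cap\Lambda$.

Since $\Lambda$ is dense and $G$ is compactly generated, there is a finite set $S\subset\Lambda$, such that $K\cup S$ generates~$G$. The subgroup~$\Lambda_1$ generated by $K\cap\Lambda$ and~$S$ is dense, so $G=K\Lambda_1$. This implies $\Lambda_1=\Lambda$.

Let $U=K\cap\bigcap_{s\in S}sKs^{-1}$. Because $K\cap\Lambda$ fixes~$0$, the point $s\star0$ is fixed by $U\cap\Lambda$, for each $s\in S$. This subgroup is dense in~$U$, so \eqref{fixed} gives $s\star0\in A^U$.

\step{4}{Conclusion.}
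Let $A'$ be the sum of the $r$-primary components of~$A$, over the finitely many primes~$r$ that divide $|A^U|$. For $s\in S$, we have $s\star A'=(s\star0)+A'=A'$. Also, $K\cap\Lambda$ preserves~$A'$. So $A'$ is invariant under the action~$\star$ of~$\Lambda$, and therefore $A=A\star0\subset A'$.
\end{proof}

\section{Proof of the Main Theorem} \label{main-sect}

The other half of the proof rests on the following fact about finite groups, which is proved in~\S\ref{gap-sect}. The \emph{density} of a subset~$\Delta$ of a finite set~$\Omega$ is $|\Delta|/|\Omega|$.

\begin{thm} \label{gap}
For each $d\ge2$, there is some $\eps(d)>0$ with the following property. Let a $d$-bounded finite group~$P$ act on a finite set\/~$\Omega$, let $M$ be a solvable, normal subgroup of~$P$, and let $Q$ be a subgroup of~$P$, such that $MQ$ is transitive. If $Q$ has an orbit of density greater than $1-\eps(d)$, then $Q$ is transitive.
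\end{thm}

To apply it, we approximate $G/H$ by finite sets.

\begin{notn} \label{setup}
In \ref{exhaust}--\ref{small-primes}, we assume that
\begin{itemize}
\item $G$ is a totally disconnected, locally compact group (not necessarily compactly generated), with a $d$-bounded compact open subgroup~$K$;
\item $A$ is a closed, abelian, normal subgroup, now written multiplicatively; and
\item $H$ is a cofinite subgroup, such that $AH$ is dense in~$G$.
\end{itemize}
For a finite subset~$E$ of~$A$, let $A_E$ be the subgroup generated by $A\cap K$ and the $K$-conjugates of~$E$. Let $L_E=KA_E$ and $Y_E=L_Ey_0$, and let $\mathcal U_E$ be the set of open subgroups of~$K$ that are normal in~$L_E$.
\end{notn}

\begin{lem} \label{exhaust}
The set\/ $\mathcal U_E$ is a base of neighborhoods of the identity. For $U\in\mathcal U_E$, the set~$Y_E$ consists of finitely many $U$-orbits, all of the same measure. The space~$Y$ is the directed union of the compact open sets~$Y_E$.
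\end{lem}

\begin{proof}
Let $U_0$ be an open, normal subgroup of~$K$. Since $A_E$ is compactly generated, the discrete group $A_E/(A\cap U_0)$ is finitely generated. So the kernel~$U$ of the action of~$U_0$ on this group is open, and it is normal in~$K$. Because $A$ is abelian, $U$ contains $A\cap U_0$. For $a\in A_E$ and $u\in U$, we then have $aua^{-1}\in(A\cap U_0)u\subset U$. Thus $U\in\mathcal U_E$.

For any $U\in\mathcal U_E$, the $U$-orbits in~$Y_E$ are permuted transitively by~$L_E$. They have the same positive measure, so their number is finite. Finally, $KAH=G$, because $K$ is open and $AH$ is dense.
\end{proof}

\begin{lem} \label{Ad-lem}
Let
$$A(d)=\{\,a\in A\mid a^{(d!)^m}y_0\to y_0\text{ as }m\to\infty\,\}.$$
\begin{enumerate}
\item An element $a$ of~$A_E$ belongs to $A(d)$ if and only if, for every $U\in\mathcal U_E$, the order of~$a$ as a permutation of $U\backslash Y_E$ has no prime factor greater than~$d$.
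\item $A(d)$ is an open subgroup of~$A$, and is normal in~$G$.
\item $A/A(d)$ is a torsion group with no element of prime order $\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a\in A(d)$. Since $A$ is abelian, $a^{(d!)^m}y\to y$ for every $y$ in the dense set $Ay_0$. Each $U$-orbit contains such a point, so $a^{(d!)^m}$ acts trivially on $U\backslash Y_E$ for large~$m$. The converse holds because the sets $Uy_0$ form a base of neighborhoods of~$y_0$.

(2) By~(1), $A(d)$ is a subgroup that contains $A\cap K$. So it is open in~$A$, and closed in~$G$. Its definition shows that it is normalized by~$H$. Its normalizer is closed and contains~$AH$, so it is all of~$G$.

(3) It is clear from~(1) that there is no element of prime order $\le d$. Let $a\in A_E$, fix $U\in\mathcal U_E$, and choose $n>0$, such that $b=a^n$ acts trivially on $U\backslash Y_E$. We claim that $b\in A(d)$.

Let $U_1\in\mathcal U_E$ with $U_1\subset U$, and use bars for images in $\Sym(U_1\backslash Y_E)$. Let $C$ be the product of the Sylow subgroups of the abelian group $\bar A_E$ for the primes greater than~$d$. Then $C$ and~$\bar U$ are normal subgroups of $\bar L_E$ of coprime orders, so they commute. The component~$c$ of~$\bar b$ in~$C$ is a power of~$\bar b$, so it preserves each $\bar U$-orbit. As $c$ commutes with~$\bar U$, all of its cycles on one such orbit have the same length. This length divides both $|C|$ and~$|\bar U|$, so $c$ is trivial. The claim now follows from~(1).
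\end{proof}

\begin{prop} \label{small-primes}
If $A=A(d)$, then $G/H$ is compact.
\end{prop}

\begin{proof}
Every compact subset of~$Y$ lies in some~$Y_E$, so we may choose~$E$ with $\mu(Y_E)>1-\eps(d)$. Let $E'\supset E$, let $U\in\mathcal U_{E'}$, and let $\Omega=U\backslash Y_{E'}$. Let $P$, $M$ and~$Q$ be the images of $L_{E'}$, $A_{E'}$ and~$L_E$ in $\Sym(\Omega)$.

The abelian group~$M$ is $d$-bounded by Lem.~\ref{Ad-lem}(1), and $P/M$ is a quotient of~$K$, so $P$ is $d$-bounded. Since $K\subset L_E$, we have $MQ=P$. The $Q$-orbit $U\backslash Y_E$ has density $\mu(Y_E)/\mu(Y_{E'})>1-\eps(d)$. By Thm.~\ref{gap}, $Y_E=Y_{E'}$. As $E'$ is arbitrary, this means that $Y=Y_E$.
\end{proof}

We now combine the two halves.

\begin{thm} \label{td-thm}
Let $A$ be a closed, abelian, normal subgroup of a compactly generated, totally disconnected, locally compact group~$G$. If $H$ is cofinite in~$G$, and $AH$ is dense, then $G/H$ is compact.
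\end{thm}

\begin{proof}
Dividing by a compact normal subgroup affects neither the hypotheses nor the conclusion. So we may assume $G$ has a $d$-bounded compact open subgroup~$K$ \seeref{cayley-abels}. Let $B=A(d)$ and $H_1=\closure{BH}$. Then $H$ is cofinite in~$H_1$, and $H_1$ is cofinite in~$G$ \seeref{standard}.

By Lem.~\ref{Ad-lem}, the groups $G/B$, $A/B$ and $H_1/B$ satisfy the hypotheses of Prop.~\ref{few-primes}. So there is some $d'\ge d$, such that, for each $a\in A$, we have $a^{(d'!)^m}\in H_1$ for all large~$m$. Applying Prop.~\ref{small-primes} to these three groups, with $d'$ in place of~$d$, we find that $G/H_1$ is compact.

The groups $H_1$, $B$ and~$H$ are also as in~\ref{setup}, with $K\cap H_1$ as the compact open subgroup, and we have $B(d)=B$. So Prop.~\ref{small-primes} shows that $H_1/H$ is compact.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main-thm}]
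The closure of the last nontrivial term of the derived series of~$N$ is abelian, and is normal in~$G$. By induction on the derived length, we may therefore assume $N$ is abelian.

\step{1}{The identity component~$G^\circ$ is amenable.}
Let $S$ be the quotient of~$G^\circ$ by its largest closed, amenable, normal subgroup. By Thm.~\ref{yamabe}, $S$ is a connected, semisimple Lie group with trivial center and no compact factors. Conjugation gives a continuous homomorphism $\psi\colon G\to\Aut(S)$, whose image contains the finite-index subgroup $\Inn(S)$. The solvable group $\psi(N)$ is normalized by $\Inn(S)$, so it meets $\Inn(S)$ trivially. Hence it centralizes $\Inn(S)$, so it is trivial.

Since $G$ is $\sigma$-compact, $\psi$ is open onto its image. Thus $\psi(G)$ is a quotient of $G/N$, so it has property~(M). But if $S$ is nontrivial, then it has a non-cocompact lattice \cite[Thm.~14.1]{Raghunathan}. So $S$ is trivial.

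\step{2}{Every cofinite subgroup~$H$ is cocompact.}
Since $G/N$ has property~(M), the subgroup $\closure{NH}$ is cocompact, and is therefore compactly generated. Its identity component is amenable, by Step~1. Replacing $G$ with this subgroup, we assume $NH$ is dense.

Applying Thm.~\ref{td-thm} to the closures of the images of $N$ and~$H$ in $G/G^\circ$, we obtain a compact set~$C$ with $G=C\,\closure{G^\circ H}$. Let $O$ be the inverse image of a compact open subgroup of $G/G^\circ$, so $\closure{G^\circ H}\subset OH$. Modulo a compact normal subgroup, $O$ is an amenable Lie group with finitely many components \seeref{yamabe}, so $O$ has property~(M) \seeref{mostow}. Because $H\cap O$ is cofinite in~$O$, there is a compact set~$C'$ with $O\subset C'H$. Then $G=CC'H$.
\end{proof}

\begin{rem}
Compact generation is used twice in the proof of Thm.~\ref{td-thm}: to make $K$ bounded, and in Prop.~\ref{few-primes}. One should not expect the first use to suffice. If there are infinitely many primes of the form $2^a3^b+1$, as is conjectured, then the group~$K$ in Ex.~\ref{bcgm-eg} can be taken to be $3$-bounded.
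\end{rem}

\section{A counterexample for amenable groups} \label{amen-sect}

We prove Thm.~\ref{amen-thm} by first constructing the space $Y=G/\Gamma$, and then defining $G$ as a group of homeomorphisms of~$Y$. The group contains alternating groups of unbounded degree, so nothing like Thm.~\ref{gap} applies to it. The use of widely separated supports in Step~2 below goes back to B.~H.~Neumann \cite{Neumann}. The argument in Step~3 is modeled on the finite generation of commutator subgroups of topological full groups \cite{Matui}.

\begin{notn}
Let $\field=\field_5$, and let $K=\field^{\integer}$, a compact abelian group. Let $e_j$ be the standard unit vectors, and let $\sigma$ be the shift, with $\sigma e_j=e_{j-1}$. For a finite interval $I\subset\integer$, let $U_I$ be the group of vectors that vanish on~$I$, and let $U=U_{\{0\}}$.

For $n\ge0$, $p\in\integer/2^n\integer$ and $1\le i\le n$, define
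$$v_i(p)=e_c+e_{c-2^i},\quad\text{where }0\le c<2^i\text{ and }p+c\equiv2^{i-1}\pmod{2^i}.$$
Let $F(n,p)$ be the span of $v_1(p),\ldots,v_n(p)$, and let
$$Y(n,p)=K/F(n,p),\qquad Y=\coprod_{n,p}Y(n,p),\qquad y_0=0\in Y(0,0)=K.$$
The group~$K$ acts faithfully on~$Y$ by translations.
\end{notn}

Every~$j$ in the support of $v_i(p)$ satisfies $p+j\equiv2^{i-1}\pmod{2^i}$. So the vectors $v_1(p),\ldots,v_n(p)$ have disjoint supports, and $\dim F(n,p)=n$. The definition also shows that
\begin{itemize}
\item if $p=0$, then all of these vectors lie in~$U$;
\item if $p\ne0$, then exactly one of them lies outside~$U$;
\item if $v_i(p)\in U$, then $v_i(p+1)=\sigma v_i(p)$; and
\item if $v_i(p)\notin U$, then $v_i(p+1)=e_{2^i-1}+e_{-1}\notin\sigma U$.
\end{itemize}
Thus $\sigma F(n,0)=F(n,1)$, and, for $p\ne0$, we have
\begin{gather*}
K=U+F(n,p)=\sigma U+F(n,p+1),\\
\sigma\bigl(U\cap F(n,p)\bigr)=\sigma U\cap F(n,p+1).
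\end{gather*}
Furthermore, $U\cap F(n+1,2^n)=F(n,0)$. These identities show that the following maps are well-defined homeomorphisms of~$Y$.

\begin{defn} \label{generators}
\leavevmode
\begin{itemize}
\item The map $t$ sends $Y(n,p)$ to $Y(n,p+1)$, by
$$t\bigl(x+F(n,p)\bigr)=\sigma x+F(n,p+1),$$
where the representative~$x$ is required to lie in~$U$ if $p\ne0$.
\item The involution~$s$ interchanges $e_0+u+F(n,0)$ with $u+F(n+1,2^n)$, for all $n\ge0$ and $u\in U$, and fixes all other points.
\item The finite group $B=\Alt(\field^2\setminus\{0\})$ acts on $Y(0,0)=K$ through the pair of coordinates $(x_0,x_1)$, and fixes all other points.
\end{itemize}
Let $G$ be the group generated by $K$, $t$, $s$ and~$B$, and let $\Gamma$ be the stabilizer of~$y_0$ in~$G$. Note that $\Gamma$ contains $t$, $s$ and~$B$.
\end{defn}

We have $tut^{-1}=\sigma u$ for $u\in U$. Also, $s$ commutes with~$U$, and $B$ commutes with $U_{\{0,1\}}$. So each generator conjugates an open subgroup of~$K$ homeomorphically onto another one. Hence $G$ has a group topology in which $K$, with its product topology, is a compact open subgroup. Clearly $G$ is compactly generated and totally disconnected.

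\begin{defn}
Suppose all vectors of $F(n,p)$ are supported in~$I$. Then we call the $U_I$-orbits in $Y(n,p)$ \emph{$I$-cells}. The \emph{tail} of a point of $Y(n,p)$ is the restriction to $\integer\setminus I$ of any representative. Each $I$-cell contains exactly one point with each tail.
\end{defn}

The following is immediate from Defn.~\ref{generators}.

\begin{lem} \label{cells}
Let $g\in K\cup B\cup\{s,t^{\pm1}\}$, and let $C\subset Y$ be compact. For all sufficiently large~$I$, the set~$C$ is covered by $I$-cells, and $g$ maps each $I$-cell that meets~$C$ onto an $I'$-cell, where $I'=I\mp1$ if $g=t^{\pm1}$, and $I'=I$ otherwise. The effect of~$g$ on tails is the same for all of these cells: it is a translation, a shift, or the identity. \qed
\end{lem}

\begin{proof}[Proof of Theorem~\ref{amen-thm}]
\leavevmode

\step{1}{$\Gamma$ is a non-cocompact lattice in~$G$.}
The maps $s$ and~$t$ link all of the $K$-orbits, so $G$ is transitive on~$Y$. Since $\Gamma\cap K$ is trivial, $\Gamma$ is discrete. The bijection $G/\Gamma\to Y$ is a homeomorphism, because the $K$-orbits on both sides are open and carry the quotient topology. So $G/\Gamma$ is not compact.

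Give $Y(n,p)$ its Haar measure of total mass $5^{-n}$. Every $I$-cell then has measure $5^{-|I|}$, so Lem.~\ref{cells} shows that this measure is $G$-invariant. The total mass of~$Y$ is $\sum_n(2/5)^n<\infty$.

\step{2}{$G$ is amenable, and\/ $\Gamma$ is \textnormal{(}locally finite\textnormal{)}-by-$\integer$.}
Let $G_0$ be the subgroup generated by $e_0$, $e_{-1}$, $t$, $s$ and~$B$. Since $te_jt^{-1}=e_{j-1}$ for $j\ne0$, it contains every finitely supported vector. So it is dense, and $G=KG_0$. It preserves the set $Y_0\subset Y$ of cosets of finitely supported vectors. If $kg\in\Gamma$, with $k\in K$ and $g\in G_0$, then $-k=gy_0\in Y_0$, so $k\in G_0$. Thus $\Gamma\subset G_0$.

Let $E_m$ be the group generated by the conjugates of $e_0$, $e_{-1}$, $s$ and~$B$ by the elements~$t^j$ with $|j|\le m$. We claim that $E_m$ is finite. For large~$I$, it commutes with~$U_I$. Form a graph on the pairs $(n,p)$, with an edge from $(n,j)$ to $(n+1,2^n+j)$ whenever $n\ge0$ and $|j|\le m$. The conjugates of~$s$ in~$E_m$ that we have listed move points only along these edges, and the other generators preserve each $Y(n,p)$. The graph is locally finite, and if $2^{n-1}>2m$, then $(n,p)$ lies on at most one edge. So its components have bounded size. Each $Y(n,p)$ contains at most $5^{|I|}$ orbits of~$U_I$. Hence the orbits of~$E_m$ on $U_I\backslash Y$ have bounded size.

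A finitely generated group has only finitely many homomorphisms to a given finite symmetric group. So some finite-index subgroup of~$E_m$ preserves every $U_I$-orbit. As it commutes with~$U_I$, it acts on each of these orbits by translations. It is therefore abelian, of exponent dividing~$5$. It is also finitely generated, so the claim follows.

Now $E=\bigcup_mE_m$ is a locally finite, normal subgroup of~$G_0$. Since $t$ has infinite order, $G_0=E\rtimes\langle t\rangle$, so $\Gamma=(\Gamma\cap E)\rtimes\langle t\rangle$. The group~$G$ is amenable, because its dense subgroup~$G_0$ is.

\step{3}{$\Gamma$ is finitely generated.}
If $Z$ is a finite set of $I$-cells, let $\Alt(Z)$ act on~$Y$ by permuting these cells without changing tails, and fixing all other points. For an open set $W\subset Y$, let $D(W)$ be the union of the groups $\Alt(Z)$, over all~$I$ and all finite sets~$Z$ of $I$-cells contained in~$W$. Subdividing cells shows that this union is directed, so $D(W)$ is a group. By Lem.~\ref{cells},
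\begin{equation} \label{conj}
gD(W)g^{-1}=D(gW)\qquad\text{for }g\in G.
\end{equation}
Furthermore,
\begin{equation} \label{glue}
D(W\cup W')=\langle D(W),D(W')\rangle\qquad\text{if }W\cap W'\ne\emptyset.
\end{equation}
Indeed, given finitely many cells in $W\cup W'$, we may subdivide until each cell lies in $W$ or in~$W'$, and may add three cells that lie in $W\cap W'$. Then \eqref{glue} follows from the fact that $\Alt(Z)$ and $\Alt(Z')$ generate $\Alt(Z\cup Z')$ when $|Z\cap Z'|\ge3$.

Let $\Gamma_0=\langle t,s,B\rangle\subset\Gamma$, and let $W_n$ be the complement of~$y_0$ in the union of the sets $Y(k,p)$ with $k\le n$. Since $t$ acts on $Y(0,0)$ as the shift, Lem.~\ref{gates} shows that $\Gamma_0\supset D(W_0)$. Suppose $\Gamma_0\supset D(W_n)$. The set $sW_n$ meets~$W_n$ and contains $Y(n+1,2^n)$, so \eqref{conj} and~\eqref{glue} give
$$\Gamma_0\supset D\bigl(W_n\cup Y(n+1,2^n)\bigr).$$
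Conjugating by the powers of~$t$, which preserve~$W_n$, and using~\eqref{glue} again, we obtain $\Gamma_0\supset D(W_{n+1})$. Hence $\Gamma_0\supset D(Y\setminus\{y_0\})$.

Let $D=D(Y)$. It is generated by $D(Y\setminus\{y_0\})$ and the conjugate of this group by~$e_0$. So it is contained in~$G_0$, and it is normal by~\eqref{conj}. Any two points of~$Y_0$ have tail~$0$ for large~$I$, so $D$ is transitive on~$Y_0$. Therefore $G_0=D\Gamma$, and $\Gamma/(\Gamma\cap D)\cong G_0/D$ is finitely generated. An element of $\Alt(Z)$ that fixes~$y_0$ does not move a cell containing~$y_0$, so
$$\Gamma\cap D=D(Y\setminus\{y_0\})\subset\Gamma_0.$$
Thus $\Gamma$ is generated by~$\Gamma_0$ and finitely many other elements.
\end{proof}

\section{Facts about locally compact groups and finite groups} \label{facts-sect}

This section contains the standard results that were quoted above, and the proofs of the statements about finite groups.

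\subsection{Locally compact groups}

\begin{lem} \label{standard}
Let $H\subset L$ be closed subgroups of a locally compact group~$G$.
\begin{enumerate}
\item $H$ is cofinite in~$G$ if and only if $H$ is cofinite in~$L$ and $L$ is cofinite in~$G$ \cite[Lem.~1.6]{Raghunathan}.
\item If $H$ is cofinite in~$G$, and $O$ is an open subgroup, then $H\cap O$ is cofinite in~$O$.
\item If $G$ is compactly generated and $G/L$ is compact, then $L$ is compactly generated \cite{MS}. \qed
\end{enumerate}
\end{lem}

\begin{thm}[{Gleason--Yamabe \cite[\S4.6]{MZ}}] \label{yamabe}
If $G$ is locally compact and $G/G^\circ$ is compact, then $G$ has a compact normal subgroup~$W$, such that $G/W$ is a Lie group with finitely many components. \qed
\end{thm}

The next observation is well known (cf.~\cite{CRW}).

\begin{lem} \label{cayley-abels}
Let $K$ be a compact open subgroup of a compactly generated, totally disconnected, locally compact group~$G$, and let $W=\bigcap_{g\in G}gKg^{-1}$. Then $K/W$ is $d$-bounded, for some~$d$.
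\end{lem}

\begin{proof}
Choose a finite symmetric set~$S$, such that $K\cup S$ generates~$G$. Join $gK$ to $g'K$ when $g^{-1}g'\in KSK$. This makes $G/K$ a connected graph of some finite degree~$k$, on which $G$ acts with kernel~$W$. Let $K_n$ be the pointwise stabilizer of the ball of radius~$n$ about the vertex~$K$. Then $K_0=K$ and $\bigcap K_n=W$, and $K_n/K_{n+1}$ embeds in a finite power of $\Sym(k)$.
\end{proof}

\subsection{Orbits of finite linear groups}

\begin{lem} \label{product}
Let a finite group~$Q$ act on a finite set\/ $\Omega_1\sqcup\cdots\sqcup\Omega_m$, permuting the subsets\/~$\Omega_i$, and let $Q_1$ be the stabilizer of\/~$\Omega_1$. If $Q$ has an orbit~$\Delta$ of density~$\delta$ on\/ $\Omega_1\times\cdots\times\Omega_m$, then $Q_1$ has an orbit of density at least~$\delta$ on\/~$\Omega_1$.
\end{lem}

\begin{proof}
Color each point of the disjoint union by its $Q$-orbit. Two points of~$\Omega_1$ have the same color exactly when they are in the same $Q_1$-orbit. The multiset of colors of the coordinates is constant on~$\Delta$. For some $\omega_2,\ldots,\omega_m$, the set of all $\omega_1$ with $(\omega_1,\ldots,\omega_m)\in\Delta$ has density at least~$\delta$, and all of its points have the same color.
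\end{proof}

The estimate in the following proof is the usual analysis of primitive linear groups; compare~\cite{BCP}.

\begin{prop} \label{linear}
For each $d\ge2$, there is some $\eps_0(d)>0$, such that if $r\le d$ is prime, and a $d$-bounded finite group~$Q$ acts linearly and irreducibly on $V=\field_r^n\ne0$, then every orbit has density at most $1-\eps_0(d)$.
\end{prop}

\begin{proof}
If $Q$ permutes the summands of a nontrivial decomposition $V=V_1\oplus\cdots\oplus V_m$, then the stabilizer of~$V_1$ is irreducible on~$V_1$. By Lem.~\ref{product}, we may therefore assume that there is no such decomposition, and that $Q$ is faithful. By Clifford's Theorem, $V$ is then a sum of isomorphic simple modules for each normal subgroup of~$Q$. We bound~$|Q|$ in terms of~$n$.

Let $Z$ be a maximal abelian normal subgroup of~$Q$. It spans a field over which $V$ is a vector space, so $|Z|$ divides $r^n-1$. For each prime $p\ne r$, the $p$-adic valuation satisfies
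$$v_p(r^n-1)\le v_p\bigl(r^{2(p-1)n}-1\bigr)=v_p\bigl(r^{2(p-1)}-1\bigr)+v_p(n).$$
Only primes $p\le d$ divide~$|Z|$, so $|Z|\le cn$, where $c$ depends only on~$d$.

Let $S/Z$ be the product of all minimal normal subgroups of $Q/Z$ that lie in $C_Q(Z)/Z$. Then $C_Q(S)=Z$. For otherwise $C_Q(S)/Z$ would contain one of these minimal normal subgroups, and its inverse image would be abelian, contrary to the maximality of~$Z$. Write
$$S/Z=S_0/Z\times S_1/Z\times\cdots\times S_u/Z,$$
where $S_0/Z$ is abelian and the other factors are nonabelian and simple. For $i\ge1$ and $y\in S_j$ with $j\ne i$, the map $x\mapsto[x,y]$ is a homomorphism from $S_i/Z$ to~$Z$, so it is trivial. Thus the groups~$S_i$ commute with each other. It follows that the center of~$S_0$ is~$Z$.

Let $W$ be a simple $S$-submodule of $V\otimes\closure{\field}_r$. This module is a sum of Galois conjugates of~$W$, so $W$ is faithful. The group~$Z$ acts on it by scalars. Representatives of the cosets of~$Z$ in~$S_0$ are eigenvectors for the conjugation action of~$S_0$ on $\End(W)$, with distinct characters. Hence $|S_0/Z|\le n^2$. Also, $W$ is a tensor product of simple modules for $S_0,\ldots,S_u$, and the last $u$ of these have dimension at least~$2$. So $2^u\le n$. Altogether,
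$$|S|\le cn^3d^{\log_2n}.$$
Since $S$ is generated by at most $\log_2|S|$ elements, we have
$$|Q|\le|Z|\,|\Aut S|\le|S|^{1+\log_2|S|}.$$
The logarithm of the right-hand side is $O\bigl((\log 2n)^2\bigr)$, with a constant depending only on~$d$. So there is some $n_0=n_0(d)\ge1$, such that $|Q|\le|V|/2$ if $n>n_0$. If $n\le n_0$, then every orbit has density at most $1-d^{-n_0}$, because $Q$ fixes~$0$. We may take $\eps_0(d)=d^{-n_0}$.
\end{proof}

\subsection{Orbits of almost full density} \label{gap-sect}

The next lemma is a familiar tool for bounding first cohomology (cf.~\cite{AG}). We need it only for non-solvable groups.

\begin{lem} \label{commuting}
Let $T$ and~$C$ be finite groups with commuting affine actions on a finite affine space\/~$\Omega$, whose vector space of translations is~$V$. If $V$ is a semisimple $T$-module, and $V^C=0$, then $T$ fixes a point of\/~$\Omega$.
\end{lem}

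\begin{proof}
The class in $H^1(T,V)$ of the cocycle $g\mapsto g\omega-\omega$ is independent of $\omega\in\Omega$, so it is fixed by~$C$. As a $C$-module,
$$H^1(T,V)\cong\bigoplus\nolimits_W H^1(T,W)\otimes_{\End_T(W)}\Hom_T(W,V),$$
where $W$ ranges over the simple $T$-modules. This is a direct sum of copies of the modules $\Hom_T(W,V)$, which have no nonzero $C$-fixed elements. So the class is~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $\eps=\eps(d)=\min\{\eps_0(d),1/(2\cdot d!)\}$, and let $\Delta$ be a $Q$-orbit of density greater than $1-\eps$. We argue by induction on~$|\Omega|$. We may assume $|\Omega|>1$, and that $P=MQ$ acts faithfully.

\step{1}{Reduction to an irreducible affine group.}
Suppose $Q$ is transitive on a system of blocks for~$P$, and $\Sigma$ is one of the blocks. Then $\Delta\cap\Sigma$ is an orbit of the stabilizer~$Q_\Sigma$, with the same density in~$\Sigma$ as $\Delta$ has in~$\Omega$, and it suffices to show that $Q_\Sigma$ is transitive on~$\Sigma$. Applying this to the $M$-orbits, we may assume $M$ is transitive.

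Suppose now that $P$ has a nontrivial system of blocks. The blocks that meet~$\Delta$ form a $Q$-orbit of density greater than $1-\eps$, so, by induction, $Q$ is transitive on the blocks. Since $M_\Sigma$ is transitive on the block~$\Sigma$, induction also shows that $Q_\Sigma$ is transitive on~$\Sigma$, and we are done.

So we may assume $P$ is primitive. A minimal normal subgroup~$V$ of~$P$ that lies in~$M$ is an elementary abelian $r$-group, with $r\le d$, and it acts regularly. Thus $\Omega$ is an affine space. Replace $P$ and~$M$ by $VQ$ and~$V$. By the preceding paragraph, we may assume the new group is also primitive, which means that $Q$ is irreducible on~$V$. If $Q\cap V\ne0$, then $Q\supset V$ is transitive. So we may assume $Q$ acts faithfully on~$V$.

\step{2}{The solvable case.}
By Prop.~\ref{linear}, $Q$ has no fixed point in~$\Omega$. In particular, $Q$ is nontrivial. Let $N$ be a minimal normal subgroup of~$Q$. Then $V^N=0$. A fixed point of~$N$ in~$\Omega$ would be unique, and hence fixed by~$Q$, so $N$ has no fixed point.

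If $N$ were a $p$-group, then $V^N=0$ would force $p\ne r$. But then $N$ would have a fixed point, because $|\Omega|$ is a power of~$r$. So $N=T_1\times\cdots\times T_m$ is a product of nonabelian simple groups, which are permuted transitively by~$Q$. When $P$ is solvable, this is impossible, and the proof is complete.

\step{3}{$\Omega$ is a product, on which $N$ acts factor by factor.}
By Clifford's Theorem, $V$ is a semisimple module for each~$T_i$. Let $N_i=\prod_{j\ne i}T_j$ and $V_i=V^{N_i}$. Suppose the spaces~$V_i$ are~$0$. Then Lem.~\ref{commuting}, with $C=N_i$, shows successively that $T_i$ has a fixed point in the affine subspace fixed by $T_1,\ldots,T_{i-1}$. So $N$ has a fixed point, contrary to Step~2.

Hence the~$V_i$ are nonzero, and they span~$V$ by irreducibility. Their sum is direct, because $V_i\cap\sum_{j\ne i}V_j\subset V^N=0$. Therefore
$$\Omega=\Omega_1\times\cdots\times\Omega_m,\qquad\text{where }\Omega_i=\Omega\Big/\sum\nolimits_{j\ne i}V_j,$$
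and $Q$ permutes the factors. For $j\ne i$, the perfect group~$T_j$ acts on~$\Omega_i$ by translations, so it acts trivially. Consequently, $T_i$ has no fixed point in~$\Omega_i$.

\step{4}{The general case.}
Let $J_i$ be the image of $N_Q(T_i)$ in $\Sym(\Omega_i)$. It is irreducible on~$V_i$, and contains~$T_i$ as a normal subgroup. Let $C$ be the centralizer of~$T_i$ in~$J_i$. Lem.~\ref{commuting} gives $V_i^C\ne0$, so $V_i^C=V_i$. Thus $C$ consists of translations by vectors in $V_i^{T_i}=0$, so it is trivial. Hence $J_i$ embeds in $\Aut(T_i)$.

This has two consequences. First, $J_i/T_i$ is solvable, because $\Out(T)$ is solvable for every finite simple group~$T$ (the Schreier Conjecture; see \cite[Appendix~A]{DM}). Second, $|J_i|\le d!$. By Lem.~\ref{product}, $J_i$ has an orbit of density greater than $1-\eps$ on~$\Omega_i$, so $|\Omega_i|\le2\cdot d!$. The choice of~$\eps$ then forces $J_i$ to be transitive.

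The group $J=\prod J_i$ is transitive on~$\Omega$ and is normalized by~$Q$, and $N$ is normal in~$JQ$. So the $N$-orbits all have the same size, which is greater than one. The $d$-bounded group $JQ/N$ acts on the smaller set $N\backslash\Omega$, and its normal subgroup $J/N$ is solvable and transitive. The orbit $N\backslash\Delta$ of $Q/N$ has density greater than $1-\eps$. By induction, $Q/N$ is transitive on $N\backslash\Omega$, so $Q$ is transitive on~$\Omega$.
\end{proof}

\subsection{Generators of alternating groups}

Statements of the following kind are well known in the theory of reversible circuits. We prove the version that was used in~\S\ref{amen-sect}.

\begin{lem} \label{gates}
Let\/ $\field=\field_5$ and $n\ge2$. The group~$J$ generated by the copies of\/ $\Alt(\field^2\setminus\{0\})$ that act on the pairs of adjacent coordinates of\/~$\field^n$ contains\/ $\Alt(\field^n\setminus\{0\})$.
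\end{lem}

\begin{proof}
We may assume $n\ge3$. Write $\field^n=\field\times M\times\field$. By induction, $J$ contains the alternating group of $(\field\times M)\setminus\{0\}$, acting on the first two factors, and that of $(M\times\field)\setminus\{0\}$, acting on the last two. Join two points of $\field^n\setminus\{0\}$ if some $3$-cycle in~$J$ moves both. It suffices to show that this graph is connected.

Let $m,m',m''$ be distinct nonzero elements of~$M$, and let $a,a',b\in\field$. Choose a $3$-cycle~$g$ of $\field\times M$ that sends $(a,m)$ to $(a',m')$, and whose third point also has $M$-coordinate~$m'$. Choose a $3$-cycle~$h$ of $M\times\field$ that moves $(m,b)$ and two points with $M$-coordinate~$m''$. The supports of $g$ and~$h$ in~$\field^n$ meet only in $\omega=(a,m,b)$, so $ghg^{-1}h^{-1}$ is a $3$-cycle with support $\{\omega,g\omega,h\omega\}$. Thus $(a,m,b)$ is joined to every point $(a',m',b)$, and, by symmetry, to every point $(a,m',b')$.

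It follows that all points with nonzero $M$-coordinate lie in one component. This component contains more than half of the vertices, so it is $J$-invariant. Every nonzero point can be moved into it by~$J$, so it is the entire graph.
\end{proof}

\begin{thebibliography}{BCGM}

\bibitem[AG]{AG} M.~Aschbacher and R.~Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} {\bf 90} (1984), 446--460.

\bibitem[BCP]{BCP} L.~Babai, P.~J.~Cameron, and P.~P.~P\'alfy, On the orders of primitive groups with restricted nonabelian composition factors, \emph{J. Algebra} {\bf 79} (1982), 161--168.

\bibitem[BCGM]{BCGM} U.~Bader, P.-E.~Caprace, T.~Gelander, and S.~Mozes, Lattices in amenable groups, \emph{Fund. Math.} {\bf 246} (2019), 217--255.

\bibitem[BQ]{BQ} Y.~Benoist and J.-F.~Quint, Lattices in $S$-adic Lie groups, \emph{J. Lie Theory} {\bf 24} (2014), 179--197.

\bibitem[CRW]{CRW} P.-E.~Caprace, C.~D.~Reid, and G.~A.~Willis, Locally normal subgroups of totally disconnected groups. Part~II: Compactly generated simple groups, \emph{Forum Math. Sigma} {\bf 5} (2017), e12.

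\bibitem[DM]{DM} J.~D.~Dixon and B.~Mortimer, ``Permutation Groups,'' Springer, New York, 1996.

\bibitem[MS]{MS} A.~M.~Macbeath and S.~\'Swierczkowski, On the set of generators of a subgroup, \emph{Indag. Math.} {\bf 21} (1959), 280--281.

\bibitem[Ma]{Matui} H.~Matui, Some remarks on topological full groups of Cantor minimal systems, \emph{Internat. J. Math.} {\bf 17} (2006), 231--251.

\bibitem[MZ]{MZ} D.~Montgomery and L.~Zippin, ``Topological Transformation Groups,'' Interscience, New York, 1955.

\bibitem[Mo]{Mostow} G.~D.~Mostow, Homogeneous spaces with finite invariant measure, \emph{Ann. of Math.} {\bf 75} (1962), 17--37.

\bibitem[N]{Neumann} B.~H.~Neumann, Some remarks on infinite groups, \emph{J. London Math. Soc.} {\bf 12} (1937), 120--127.

\bibitem[R]{Raghunathan} M.~S.~Raghunathan, ``Discrete Subgroups of Lie Groups,'' Springer, New York, 1972.

\bibitem[W]{Witte} D.~Witte, Archimedean superrigidity of solvable $S$-arithmetic groups, \emph{J. Algebra} {\bf 187} (1997), 268--288.

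\end{thebibliography}

\end{document}
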